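\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sR}{\mathsf R}
\newcommand{\ext}{{\rm ext}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\di}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
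\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[Singular spectrum of linearized Vlasov--Poisson]
{Singular spectrum of the linearized Vlasov--Poisson equation around
isotropic galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Antonov operator of a galaxy whose distribution function
decreases with the energy. If the potential is analytic inside the galaxy, as
for all isotropic polytropes and King models, we prove that there is no
singular continuous spectrum, with no symmetry imposed on the perturbations.
For spherically symmetric perturbations of $C^{1,\alpha}$ steady states and of
King models, we prove that there are only finitely many eigenvalues, embedded
ones included. We assume no smallness and nothing about the orbital
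frequencies. A Lipschitz steady state in an external potential can have
infinitely many oscillating modes.
\end{abstract}

\section{Introduction}

Small perturbations of a collisionless galaxy are governed by a self-adjoint
operator, the Antonov operator. Moreno, Rioseco and Van Den Bosch \cite{MRV}
identified its absolutely continuous spectrum for spherically symmetric
perturbations of isotropic steady states, and gave criteria for eigenvalues
below it. They left open whether there is singular continuous spectrum, and
whether the oscillating modes are finite in number. This paper has a result on
each question.

First, we exclude singular continuous spectrum for all isotropic polytropes and
King models, on the full space of perturbations. Every perturbation therefore
splits into eigenfunctions and a part that is damped.

\medskip
Second, in spherical symmetry we show that the whole point spectrum is finite
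for a class of steady states that contains the King models and the polytropes
of index at least one. We also show that finiteness can fail under the general
hypotheses of \cite{MRV}.

\medskip
The gravitational Vlasov--Poisson system with an external potential reads
\[
\partial_tf+v\cdot\nabla_xf-\nabla_x(U_f+U_\ext)\cdot\nabla_vf=0,\qquad
U_f=-|\cdot|^{-1}*\int_{\R^3}f\di v .
\]
An isotropic steady state has the form $f_0=\phi(E)$, where $E=|v|^2/2+U(x)$ and
$U=U_{f_0}+U_\ext$. If $\phi$ vanishes above $E_0$, the spatial density is
$\Phi(U)$, with
\begin{equation}\label{eq:Phi}
\Phi(t)=4\pi\sqrt2\int_t^{\infty}\phi(E)\sqrt{E-t}\di E .
\end{equation}
The classical examples \cite{BT} have $U_\ext=0$. They are the \emph{polytropes}
$\phi=C(E_0-E)_+^n$, $0<n<7/2$, and the \emph{King models}
$\phi=C(e^{\beta(E_0-E)}-1)_+$, $\beta>0$.

The spectral approach to their stability starts with Antonov \cite{Antonov}.
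Mathur \cite{Mathur} proposed to find oscillating modes by a Birman--Schwinger
principle, which was made rigorous by Had\v zi\'c, Rein and Straub \cite{HRS}
and by Kunze \cite{Kunze}. These works and \cite{MRV} treat eigenvalues in the
gap below the essential spectrum.

Less is known inside the essential spectrum. Had\v zi\'c, Rein, Schrecker and
Straub \cite{HRSS} studied shells of small mass and fixed angular momentum
around a point mass. They found no eigenvalues for $n>1$ and at least one for
$1/2<n\le1$; see also \cite{StraubThesis}. Had\v zi\'c and Schrecker \cite{HS}
obtained decay rates for radial perturbations of sufficiently regular shells of
small mass, with variable angular momentum. In these results the orbits are
close to Keplerian. Without smallness, Weder \cite{Weder} developed a stationary
scattering theory for plane-symmetric polytropes and King models. He confined
the embedded singular spectrum to a closed null set, which leaves room for a
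singular continuous part and for infinitely many eigenvalues.

\subsection{The Linearized Vlasov--Poisson System}

Our standing hypothesis is essentially that of \cite{MRV}.

\begin{assumption}\label{as:basic}
The potential $U_\ext\in C^2(\R^3)$ is radial, subharmonic and tends to $0$ at
infinity; it may vanish. The steady state $f_0=\phi(E)$ is rotation invariant.
For some $E_0\in(U(0),0)$, the function $\phi$ is continuous on
$[U(0),\infty)$, zero on $[E_0,\infty)$, and differentiable with $\phi'<0$ on
$(U(0),E_0)$.
\end{assumption}

Put $\Omega_0=\{E<E_0\}$, define $R_0$ by $U(R_0)=E_0$, and let
$\cH=L^2(\Omega_0)$. The operator $\cL=v\cdot\nabla_x-\nabla U\cdot\nabla_v$ is
the skew-adjoint generator of the Hamiltonian flow on $\Omega_0$. Let $\cX$ be
the completion of $C_c^\infty(\R^3)$ in the norm
$\norm\psi^2=\frac1{4\pi}\int|\nabla\psi|^2$, and define $G,V:\cX\to\cH$ by
\[
G\psi=|\phi'(E)|^{1/2}\psi,\qquad
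V\psi=\cL G\psi=|\phi'(E)|^{1/2}\,v\cdot\nabla\psi .
\]
Both are bounded (Lemma~\ref{lem:ops}). A perturbation $|\phi'(E)|^{1/2}g$ of
$f_0$ has potential $-G^*g$, and the linearized equation is
\begin{equation}\label{eq:lin}
\partial_tg=-\cL(1-GG^*)g .
\end{equation}
The part $g_-$ of $g$ that is odd in $v$ satisfies
\begin{equation}\label{eq:wave}
\partial_t^2g_-+\cA g_-=0,\qquad \partial_tG^*g=V^*g_-,
\end{equation}
where
\[
\cA=\cA_0-VV^*,\qquad \cA_0=-\cL^2,\qquad \Dom\cA=\Dom\cA_0 .
\]
This is the Antonov operator, called $\tilde\cA$ in \cite{MRV}. Rotations
commute with all these operators. We write $\cH=\bigoplus_{\ell\ge0}\cH_\ell$
and $\cX=\bigoplus_{\ell\ge0}\cX_\ell$ for the decompositions according to the
irreducible representations of $SO(3)$. We let $\cA_\rad$ be the restriction of
$\cA$ to the space $\cH_\rad$ of rotation invariant functions that are odd in
$v$. On even functions $\cA=\cA_0$.

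Each of our two main results uses one further hypothesis.

\begin{assumption}\label{as:analytic}
$U$ is real analytic in $B(0,R_0)$, and $\phi$ is $C^2$ on $(U(0),E_0)$.
\end{assumption}

\begin{assumption}\label{as:decr}
We have $\Delta U_\ext=4\pi\varrho_\ext(|x|^2)$, where $\varrho_\ext$ is $C^2$
and nonincreasing on $[0,R_0^2]$. Moreover, one of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item $\phi\in C^{1,\alpha}([U(0),\infty))$ for some $\alpha>0$, and
$\phi'(U(0))<0$.
\item $U_\ext=0$, and the restriction of $\phi$ to the closed interval
$[U(0),E_0]$ is real analytic with negative derivative.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:examples}
Assumptions~\ref{as:basic} and \ref{as:analytic} hold for all polytropes and
King models. Assumption~\ref{as:decr}(a) holds for polytropes with $n>1$.
Assumption~\ref{as:decr}(b) holds for $n=1$ and for King models, and it implies
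Assumption~\ref{as:analytic}.
\end{remark}

\begin{proof}
Only the analyticity of $U$ needs an argument. For a polytrope,
$\Phi(t)=c(E_0-t)^{n+3/2}$. In case (b), substituting $E=t+\eta(E_0-t)$ in
\eqref{eq:Phi} gives
\begin{equation}\label{eq:Phi52}
\Phi(t)=(E_0-t)^{5/2}\tilde\Phi(t),\qquad
\tilde\Phi\text{ analytic and positive on }[U(0),E_0].
\end{equation}
In both cases $\Delta U=4\pi\Phi(U)$ is an analytic elliptic equation in
$B(0,R_0)$, so its solution is analytic \cite{Morrey}.
\end{proof}

\subsection{Classical mechanics and the period function}

We use the variables of H\'enon \cite{Henon}; see also \cite{SPD}. Let
$s=|x|^2$, and write $U=u(s)$, $\Delta U=4\pi\varrho(s)$ and $Y(s)=2su(s)$. The
Poisson equation gives
\begin{equation}\label{eq:Y}
u'(s)=2\pi\int_0^1\varrho(t^2s)\,t^2\di t>0,\qquad Y''=2\pi\varrho+u'>0 .
\end{equation}
On an orbit with energy $E$ and angular momentum $L=|x\wedge v|$,
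\[
\dot s^2=4\bigl(2Es-L^2-Y(s)\bigr),\qquad \ddot s=4E-2Y'(s).
\]
Since $Y$ is strictly convex, on a bounded orbit $s$ oscillates between two
values $a\le b$, and $2Es-L^2$ is the affine interpolant of $Y$ at $a$ and $b$.
Every pair $0\le a\le b$ occurs, and we use $(a,b)$ to label orbits. In terms of
divided differences,
\begin{equation}\label{eq:EL}
\begin{gathered}
E=\tfrac12Y[a,b],\qquad L^2=2ab\,u[a,b],\\
2Es-L^2-Y(s)=(s-a)(b-s)\,Y[a,s,b].
\end{gathered}
\end{equation}
Recall that $Y[s_0,s_1,s_2]$ is half the average of $Y''(\sum t_is_i)$ over the
simplex $t_i\ge0$, $\sum t_i=1$. In particular
$\partial_aE=\frac12Y[a,a,b]$ and $\partial_bE=\frac12Y[a,b,b]$ are positive.

The substitution $s=b\cos^2(\tau/2)+a\sin^2(\tau/2)$ turns the radial motion
into $\dot\tau=2\sqrt{Y[a,s,b]}$. The radial period and frequency are therefore
\begin{equation}\label{eq:T}
T(a,b)=\int_0^{2\pi}\frac{\di\tau}{2\sqrt{Y[a,s(\tau),b]}},\qquad
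\omega=\frac{2\pi}{T}.
\end{equation}
This formula includes circular orbits ($a=b$) and radial orbits ($a=0$). The
angle variable is $\theta=\omega t$, with time measured from the apocentre. It
is an increasing function of $\tau$ and equals $\pi$ at $\tau=\pi$. We set
\[
\omega_*=\min_{E\le E_0}\omega>0,\qquad \omega_c=\omega(0,0).
\]

Monotonicity of $T$ as a function of $E$ is discussed in \cite{HRS,Kunze} and
studied numerically in \cite{StraubNum}. We know of no proof of it for isolated
spherical steady states. The following elementary substitute is enough for us.

\begin{lemma}\label{lem:period}
Under Assumptions~\ref{as:basic} and \ref{as:decr}, $Y\in C^4([0,R_0^2])$.
The period $T$ is $C^2$ on $\{0\le a\le b\le R_0^2\}$, and there
$\partial_aT>0$ and $\partial_bT>0$.
\end{lemma}

\begin{proof}
As $\phi'$ is bounded, \eqref{eq:Phi} shows that $\Phi\in C^2$ and that
$\Phi'<0$ below $E_0$. Using $\varrho=\Phi(u)+\varrho_\ext$ and \eqref{eq:Y} in
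turn, we get $u\in C^1$, $\varrho\in C^1$, $u\in C^2$, $\varrho\in C^2$ and
$u\in C^3$. So $Y''\in C^2$. Since $\varrho'\le0$ and $\varrho'(0)<0$,
\[
Y'''(s)=2\pi\varrho'(s)+2\pi\int_0^1\varrho'(t^2s)\,t^4\di t<0 .
\]
Hence all three first derivatives of $Y[s_0,s_1,s_2]$ are negative. For fixed
$\tau$, the value $s(\tau)$ is nondecreasing in $a$ and in $b$. Now
differentiate \eqref{eq:T}.
\end{proof}

\subsection{Main Results}

The first theorem concerns arbitrary perturbations.

\begin{theorem}\label{thm:sc}
Under Assumption~\ref{as:basic}, the wave operators of the pair $(\cA,\cA_0)$
exist and are complete on $\cH$. If Assumption~\ref{as:analytic} also holds,
then:
\begin{enumerate}
\item $\cA$ has no singular continuous spectrum.
\item For each $\ell$ there is a countable set $\cT_\ell$, determined by the
orbital frequencies, outside which the eigenvalues of $\cA|_{\cH_\ell}$ have
finite multiplicity and no accumulation point.
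\item $\sigma_{\rm ac}(\cA)=[0,\infty)$, unless $U$ is a quadratic polynomial
in $B(0,R_0)$.
\end{enumerate}
\end{theorem}

The first sentence extends \cite[Theorem 1.1]{MRV} from spherical symmetry to
all of $\cH$, by the same trace class method. Point (1) answers the question
raised after that theorem, for steady states with analytic potential. The
second theorem needs no analyticity in case (a).

\begin{theorem}\label{thm:finite}
Under Assumptions~\ref{as:basic} and \ref{as:decr}, the eigenfunctions of
$\cA_\rad$ span a finite-dimensional space. On its orthogonal complement,
$\cA_\rad$ is purely absolutely continuous, with spectrum
$\bigcup_{k\ge1}[k^2\omega_*^2,k^2\omega_c^2]$.
\end{theorem}

The finiteness statements in \cite[Theorem 1.2 and Corollary 1.3]{MRV} concern
only the gap $(0,\omega_*^2)$, and depend on hypotheses about how $\omega$
approaches its minimum. Theorem~\ref{thm:finite} has no such hypothesis and
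counts all eigenvalues. The next result shows that (a) cannot be weakened to
Lipschitz continuity of $\phi$, and that $U_\ext=0$ cannot be dropped from (b).

\begin{theorem}\label{thm:infinite}
Let $U=-(1+\sqrt{1+|x|^2})^{-1}$, $E_0\in(-\frac12,0)$ and $n>0$. Put
$f_0=\varepsilon(E_0-E)_+^n$ and $U_\ext=U-U_{f_0}$. For all small
$\varepsilon>0$, Assumptions~\ref{as:basic} and \ref{as:analytic} hold and the
external density is decreasing. If $n>1$, then $\cA_\rad$ has finitely many
eigenvalues. If $n\le1$, it has infinitely many in $(0,\omega_*^2)$.
\end{theorem}

The critical value $n=1$ is the one found in \cite{HRSS} for the existence of a
single eigenvalue. For the classical models we obtain the following description
of the dynamics.

\begin{corollary}\label{cor:dyn}
Let $f_0$ be a polytrope or a King model.
\begin{enumerate}
\item If $g\in\cH$ is orthogonal to all eigenfunctions of $\cA$, then
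$V^*e^{\pm it\sqrt\cA}g\to0$ in $\cX$ as $t\to\infty$.
\item Suppose that $n\ge1$ or that $f_0$ is a King model. There are finitely
many numbers $\nu_j>0$ with the following property. For every rotation
invariant solution of \eqref{eq:lin} with $g(0)\in\Dom\cL$, there are
$\psi_\infty,\psi_j^\pm\in\cX$ such that
\[
G^*g(t)=\psi_\infty+\sum_j\bigl(e^{i\nu_jt}\psi_j^++e^{-i\nu_jt}\psi_j^-\bigr)
+o(1)\quad\text{in }\cX\text{ as }t\to\infty .
\]
\end{enumerate}
\end{corollary}

We do not decide whether embedded eigenvalues actually occur, and we obtain no
rate of decay. For isolated polytropes with $n<1$, Theorem~\ref{thm:sc}
applies, but the finiteness of the point spectrum remains open.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the basic properties of the operators and
proves an abstract criterion for discreteness of the singular spectrum. We
apply it to general perturbations in Section~\ref{sec:ess}, which proves
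Theorem~\ref{thm:sc}. Section~\ref{sec:ev} treats spherical symmetry and proves
the remaining results. One estimate needed in case (b) is postponed to
Section~\ref{sec:King}.

\section{Preliminaries}\label{sec:prelim}

Inner products are antilinear in the first entry. The letters $c,C$ denote
positive constants that may change from line to line.

\begin{lemma}\label{lem:ops}
The operator $G$ is compact, $\Ran G\subset\Dom\cL$, and $V=\cL G$ is bounded.
For $z\notin\sigma(\cA_0)$, the operator $(\cA_0-z)^{-1}V$ is compact, and its
restriction to each $\cX_\ell$ is Hilbert--Schmidt.
\end{lemma}

\begin{proof}
Since $\int|\phi'|\le\phi(U(0))$, the function
\[
\int|\phi'(E)|\di v=4\pi\int_{U(x)}^{E_0}|\phi'(E)|\sqrt{2(E-U(x))}\di E
\]
is bounded on $B(0,R_0)$. Hence $\norm{G\psi}\le C\norm\psi_{L^2(B(0,R_0))}$,
and $G$ is compact by Rellich's theorem. For smooth $\psi$ we have
$G\psi\in\Dom\cL$ and $\norm{\cL G\psi}\le C\norm\psi$, because $v$ is bounded
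on $\Omega_0$. This extends to $\cX$ since $\cL$ is closed.

Expand $\psi\in\cX_\ell$ in spherical harmonics, with radial coefficients
$\psi_j(r)$, $|j|\le\ell$. Then
$|\psi_j(r)|\le\int_r^\infty|\psi_j'|\le Cr^{-1/2}\norm\psi$. So the squared
Hilbert--Schmidt norm of $G|_{\cX_\ell}$ is at most
$C(2\ell+1)\int_0^{R_0}r\di r$. Finally, $(\cA_0-z)^{-1}V$ is the product of
the bounded operator $\cL(\cA_0-z)^{-1}$ and $G$.
\end{proof}

Next we express the phase space measure in the variables $(a,b,\theta)$. From
$L^2=2Ea-Y(a)=2Eb-Y(b)$ we get $\partial_bL^2=2a\,\partial_bE$ and
$\partial_aL^2=2b\,\partial_aE$. For rotation invariant integrands,
$\di x\di v=2\pi T\di E\di(L^2)\di\theta$. Therefore
\begin{equation}\label{eq:measure}
\di x\di v=(b-a)\,m(a,b)\di a\di b\di\theta,\qquad
m=4\pi T\,\partial_aE\,\partial_bE>0 .
\end{equation}

The rest of this section is abstract. Let $H_0$ be self-adjoint in a separable
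Hilbert space, let $V$ be a bounded map into it from a separable Hilbert space
$\cX$, and put
\[
H=H_0-VV^*,\qquad M(z)=V^*(H_0-z)^{-1}V .
\]
Suppose that $M(z)$ is compact for $z\notin\R$. We call a bounded open interval
$I$ \emph{admissible} if $H_0$ has no singular spectrum in $I$ and the following
holds. There are a $\sigma$-finite measure space $(Z,\mu)$, a bounded
measurable $w:Z\times I\to[0,\infty)$, a measurable $d:Z\to[-\infty,\infty]$, a
number $\alpha\in(0,\frac12)$, and a bounded linear map $\psi\mapsto f_\psi$
from $\cX$ to $L^2(Z;H^1(I))$, such that:
\begin{enumerate}[label=\rm(R\arabic*)]
\item\label{R1} For all Borel sets $B\subset I$,
\[
\ip{V\chi}{\one_B(H_0)V\psi}=\int_BF_{\chi\psi}(\xi)\di\xi,\qquad
F_{\chi\psi}(\xi)=\int_Z\bigl(w\bar f_\chi f_\psi\bigr)(\zeta,\xi)\di\mu(\zeta).
\]
\item\label{R2} $w(\zeta,\xi)>0$ if and only if $\xi>d(\zeta)$.
\item\label{R3} With $N_\psi(\zeta)=\norm{f_\psi(\zeta,\cdot)}_{H^1(I)}$, for
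all $\xi,\xi'\in I$,
\[
\int_Z|w(\zeta,\xi)-w(\zeta,\xi')|\,N_\psi(\zeta)^2\di\mu
\le C|\xi-\xi'|^\alpha\norm\psi^2 .
\]
\end{enumerate}
By Cauchy--Schwarz, \ref{R3} also holds with $N_\chi N_\psi$ on the left and
$\norm\chi\norm\psi$ on the right.

\begin{proposition}\label{prop:abstract}
Let $I$ be admissible. Then $M(\lambda):=\lim_{\epsilon\downarrow0}
M(\lambda+i\epsilon)$ exists in norm for $\lambda\in I$, and the set
\[
\cN=\{\lambda\in I:\ker(1-M(\lambda))\ne\{0\}\}
\]
has no accumulation point in $I$. The operator $H$ has no singular spectrum in
$I\setminus\cN$, and its eigenvalues in $I$ have finite multiplicity.
\end{proposition}

For $w\equiv1$ this is a form of the classical argument of Faddeev
\cite{Faddeev} and Agmon \cite{Agmon}; see \cite[Chapter 4]{Yafaev}. The first
two steps below are standard. When the exponent $\alpha$ is small, H\"older
continuity alone does not make the singular spectrum discrete \cite{PP}. What
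replaces smoothness here is \ref{R2}, which gives a sign to the most singular
term.

\begin{proof}
\step{Boundary values.}
Since $H^1(I)\subset C^{1/2}(I)$, \ref{R3} gives
$\norm{F_{\chi\psi}}_{C^\alpha(I)}\le C\norm\chi\norm\psi$. We have
\begin{equation}\label{eq:M}
\ip\chi{M(z)\psi}=\int_I\frac{F_{\chi\psi}(\xi)}{\xi-z}\di\xi
+\ip{V\chi}{\one_{I^c}(H_0)(H_0-z)^{-1}V\psi}.
\end{equation}
By the Plemelj--Privalov theorem on Cauchy integrals of H\"older functions, $M$
extends to a norm continuous function on $\{\re z\in I,\ \im z\ge0\}$, and
\[
\ip\chi{(M(\lambda)-M(\lambda)^*)\psi}=2\pi iF_{\chi\psi}(\lambda).
\]
So $M(\lambda)$ is compact and $\cN$ is closed in $I$. If $M(\lambda)\psi=\psi$,
then $F_{\psi\psi}(\lambda)=0$. By \ref{R2} this yields
\begin{equation}\label{eq:vanish}
f_\psi(\zeta,\lambda)=0\ \text{ for a.e.\ $\zeta$ with }d(\zeta)<\lambda,
\qquad M(\lambda)^*\psi=\psi .
\end{equation}

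\step{Reduction to $\cN$.}
The resolvent identity gives $(1-M(z))V^*(H-z)^{-1}V=M(z)$. Hence
$V^*(H-z)^{-1}V$ stays bounded as $z$ approaches a compact subset of
$I\setminus\cN$ from above. The $H$-spectral measures of vectors in $\Ran V$
are thus absolutely continuous on $I\setminus\cN$. On the orthogonal complement
of the reducing subspace they generate, $V^*=0$ and $H=H_0$. So $H$ has no
singular spectrum in $I\setminus\cN$.

If $Hg=\lambda g$ with $\lambda\in I$, put $\psi=V^*g$. Then
$(H_0-\lambda)g=V\psi$, and since $\lambda$ is not an eigenvalue of $H_0$,
\[
M(\lambda+i\epsilon)\psi=V^*(H_0-\lambda-i\epsilon)^{-1}(H_0-\lambda)g\to\psi .
\]
For the same reason $\psi=0$ forces $g=0$. So $V^*$ embeds the eigenspace in
the finite-dimensional space $\ker(1-M(\lambda))$.

\step{Two nearby points of $\cN$.}
Suppose that points $\lambda\in\cN\setminus\{\lambda_0\}$ tend to
$\lambda_0\in I$ along a sequence, whose index we suppress. Take unit vectors
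$\psi\in\ker(1-M(\lambda))$. Let $\psi^0$ be the orthogonal projection of
$\psi$ on $\cK=\ker(1-M(\lambda_0))$. On $\cK^\perp$ the operator
$1-M(\lambda_0)$ is bounded below, and so is $1-M(\lambda)$, uniformly for
$\lambda$ near $\lambda_0$. Moreover
\begin{align*}
(1-M(\lambda_0))(\psi-\psi^0)&=(M(\lambda)-M(\lambda_0))\psi,\\
(1-M(\lambda))(\psi-\psi^0)&=(M(\lambda)-M(\lambda_0))\psi^0 .
\end{align*}
Rename the pairs $(\lambda,\psi)$ and $(\lambda_0,\psi^0)$ as
$(\lambda_1,\psi_1)$ and $(\lambda_2,\psi_2)$, in the order that makes
$\delta=\lambda_2-\lambda_1$ positive. Put $D=M(\lambda_2)-M(\lambda_1)$. Then
\begin{equation}\label{eq:two}
\norm{\psi_1-\psi_2}\le C\norm{D\psi_2},\qquad \ip{\psi_1}{D\psi_2}=0,
\end{equation}
where the second relation follows from \eqref{eq:vanish}. As $\norm D\to0$ and
$\dim\cK<\infty$, we may assume that $\psi_1$ and $\psi_2$ converge to the same
unit vector $\psi_*\in\cK$.

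Write $f_j=f_{\psi_j}$, $N_j=N_{\psi_j}$ and
\[
g_j(\zeta,\xi)=\frac{f_j(\zeta,\xi)-f_j(\zeta,\lambda_j)}{\xi-\lambda_j}
=\int_0^1\partial_\xi f_j(\zeta,\lambda_j+t(\xi-\lambda_j))\di t .
\]
We have $|g_j|\le N_j|\xi-\lambda_j|^{-1/2}$, and Hardy's inequality
$\norm{g_j(\zeta,\cdot)}_{L^2(I)}\le2N_j$. By the latter and the density of
functions smooth in $\xi$, the map $(f_j,\lambda_j)\mapsto g_j$ is continuous
from $L^2(Z;H^1(I))\times I$ to $L^2(Z\times I)$. Thus $g_1-g_2\to0$ in
$L^2(Z\times I)$.

Split $Z$ into $Z_+=\{d\ge\lambda_2\}$ and $Z_-=\{d<\lambda_2\}$. On $Z_+$ the
weight vanishes for $\xi\le\lambda_2$, so
\[
\Pi:=\frac{w}{(\xi-\lambda_1)(\xi-\lambda_2)}\ge0\quad\text{on }Z_+\times I .
\]
On $Z_-$ we have $f_2=(\xi-\lambda_2)g_2$ by \eqref{eq:vanish}. Therefore
\eqref{eq:M} gives
\[
\ip\chi{D\psi_2}=\delta\,\bigl(S_+(\chi)+S_-(\chi)+S_\infty(\chi)\bigr),
\]
where
\begin{align*}
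S_+(\chi)&=\iint_{Z_+\times I}\Pi\,\bar f_\chi f_2,\\
S_-(\chi)&=\int_I\frac{h(\xi)\di\xi}{\xi-\lambda_1-i0},\qquad
h(\xi)=\int_{Z_-}w\bar f_\chi g_2\di\mu,\\
S_\infty(\chi)&=\ip{V\chi}{\one_{I^c}(H_0)(H_0-\lambda_1)^{-1}
(H_0-\lambda_2)^{-1}V\psi_2}.
\end{align*}

\step{Upper bound for $D\psi_2$.}
By \ref{R3} with $\xi'=\lambda_2$,
\begin{equation}\label{eq:Pi}
\iint_{Z_+\times I}\Pi|f_\chi|^2\le C\norm\chi^2\int_0^\infty
\frac{t^{\alpha-1}}{t+\delta}\di t=C\delta^{\alpha-1}\norm\chi^2 .
\end{equation}
Put $P=\iint_{Z_+\times I}\Pi|f_2|^2$. It is finite, but not yet known to be
bounded along the sequence. By Cauchy--Schwarz,
$|S_+(\chi)|\le C\delta^{(\alpha-1)/2}P^{1/2}\norm\chi$. Clearly
$|S_\infty(\chi)|\le C\norm\chi$.

Hardy's inequality gives $\norm h_{L^2(I)}\le C\norm\chi$. So the region
$|\xi-\lambda_1|>\delta/2$ contributes at most $C\delta^{-1/2}\norm\chi$ to
$S_-(\chi)$. For $|\xi-\lambda_1|\le\delta/2$,
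\[
|g_2(\zeta,\xi)|\le CN_2\delta^{-1/2},\qquad
|g_2(\zeta,\xi)-g_2(\zeta,\lambda_1)|\le CN_2\delta^{-1}|\xi-\lambda_1|^{1/2}.
\]
With \ref{R3}, this gives $|h(\lambda_1)|\le C\delta^{-1/2}\norm\chi$ and
\[
|h(\xi)-h(\lambda_1)|\le C\norm\chi\bigl(\delta^{-1/2}|\xi-\lambda_1|^\alpha
+\delta^{-1}|\xi-\lambda_1|^{1/2}\bigr).
\]
So this region also contributes at most $C\delta^{-1/2}\norm\chi$. Using
\eqref{eq:two}, we conclude that
\begin{equation}\label{eq:close}
\norm{\psi_1-\psi_2}^2\le C\norm{D\psi_2}^2\le C\delta(1+P).
\end{equation}

\step{Lower bound for $\ip{\psi_1}{D\psi_2}$.}
Now take $\chi=\psi_1$. Since
$\re\bar f_1f_2\ge\frac12|f_2|^2-\frac12|f_1-f_2|^2$ and $\Pi\ge0$, the bounds
\eqref{eq:Pi} and \eqref{eq:close} give
\[
\re S_+(\psi_1)\ge\tfrac12P-C\delta^\alpha(1+P).
\]
By \eqref{eq:vanish}, $h(\lambda_1)=0$, and with
$Z_0=\{\lambda_1\le d<\lambda_2\}$ we have
\[
S_-(\psi_1)=\iint_{Z_-\times I}w\bar g_1g_2
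+\iint_{Z_0\times I}\frac{w\,\overline{f_1(\zeta,\lambda_1)}\,g_2}{\xi-\lambda_1}.
\]
On $Z_0$ the weight vanishes for $\xi\le\lambda_1$. Also
$f_2(\zeta,\lambda_2)=0$ there, so
$|f_1(\zeta,\lambda_1)|\le CN_{\psi_1-\psi_2}+\delta^{1/2}N_2$. By \ref{R3}
with $\xi'=\lambda_1$, and then \eqref{eq:close}, the last integral is at most
\[
C\bigl(\norm{\psi_1-\psi_2}+\delta^{1/2}\bigr)\int_0^\infty
t^{\alpha-1}|t-\delta|^{-1/2}\di t\le C\delta^\alpha(1+P)^{1/2}
\]
in absolute value. Finally, $S_\infty(\psi_1)$ tends to
$p_*=\norm{\one_{I^c}(H_0)(H_0-\lambda_0)^{-1}V\psi_*}^2$. Since the three
terms add up to zero and $g_1-g_2\to0$,
\[
\tfrac12P+\iint_{Z_-\times I}w|g_2|^2+p_*\le o(1)\,(1+P).
\]
Hence $p_*=0$ and the other two terms on the left tend to zero. It follows that
\[
\norm{\one_I(H_0)V\psi_2}^2=\iint_{Z\times I}w|f_2|^2
\le|I|^2\Bigl(P+\iint_{Z_-\times I}w|g_2|^2\Bigr)\to0 .
\]
Thus $V\psi_*=0$, and $\psi_*=M(\lambda_0)\psi_*=0$. This contradicts
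$\norm{\psi_*}=1$.
\end{proof}

\section{Essential spectrum}\label{sec:ess}

In this section we prove Theorem~\ref{thm:sc}. We start with the statement that
needs only Assumption~\ref{as:basic}.

\begin{proposition}\label{prop:wave}
The wave operators of $(\cA,\cA_0)$ exist and are complete on $\cH$, on each
$\cH_\ell$, and on $\cH_\rad$.
\end{proposition}

\begin{proof}
For $c>\norm V^2$ we have $\norm{M(-c)}<1$ and
\[
(\cA+c)^{-1}-(\cA_0+c)^{-1}=(\cA_0+c)^{-1}V(1-M(-c))^{-1}V^*(\cA_0+c)^{-1}.
\]
By Lemma~\ref{lem:ops}, this is trace class on each $\cH_\ell$ and on
$\cH_\rad$. A trace class resolvent difference implies existence and
completeness, by the Kuroda--Birman theorem \cite[Theorem XI.9]{RS3}. Both
properties pass to orthogonal sums.
\end{proof}

For the rest of the section we add Assumption~\ref{as:analytic}, so that $u$ is
analytic on $[0,R_0^2)$. We need action-angle coordinates that remain regular at
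circular and radial orbits.

Identify the plane $x_3=0$ with $\mathbb C$. For $(p,q)$ in the rectangle
$S=(-R_0,R_0)\times(0,R_0)$, let $X(t;p,q)$ solve
\[
\ddot X=-2u'(|X|^2)X,\qquad X(0)=q,\qquad \dot X(0)=ip\sqrt{2u[p^2,q^2]} .
\]
By \eqref{eq:EL}, $|X|^2$ oscillates between $p^2$ and $q^2$, with period
$T=T(p^2,q^2)$. The orbit stays in the open ball, so $X$ and $T$ are analytic.
Conservation of angular momentum gives
$(X,\dot X)(T)=e^{i\Theta}(X,\dot X)(0)$. Here $\Theta$ is real analytic on $S$,
and we normalize it by $\Theta=\pi$ on $p=0$, where $X(T)=-q$. Put
$\omega_\varphi=\Theta/T$.

The orbits of the steady state correspond to the compact curved triangle
\[
Q=\{0\le p\le q\le R_0:\ E(p^2,q^2)\le E_0\}.
\]
Its corners are $(0,0)$, $(0,R_0)$ and a point $(r_c,r_c)$. Its open edges lie
in $\{p=0\}$, $\{p=q\}$ and $\{E=E_0\}$. All of $Q$ except the first two corners
is contained in $S$. At these two corners $X(T)/q\to-1$. At $(0,R_0)$ this is
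continuous dependence on the data. At $(0,0)$ it holds because the equation for
$X/q$ converges to a harmonic oscillator with half period $T(0,0)$. So
$\Theta\to\pi$, and $\omega$ and $\omega_\varphi$ are continuous on $Q$.

The curve
\[
(\tilde x,\tilde v)(\theta;p,q)=e^{-i\Theta\theta/2\pi}(X,\dot X)(\theta/\omega;p,q)
\]
is $2\pi$-periodic in $\theta$ and analytic in all variables. A point of
$\Omega_0$ on an orbit that is neither radial nor circular can be written
uniquely as $(\sR\tilde x,\sR\tilde v)$, with $\sR\in SO(3)$,
$\theta\in\R/2\pi\Z$ and $(p,q)$ in the interior of $Q$. By \eqref{eq:measure}
and rotation invariance,
\[
\di x\di v=4pq(q^2-p^2)\,m\di p\di q\di\theta\di\sR ,
\]
where $\di\sR$ is normalized Haar measure. The flow adds $\omega t$ to $\theta$,
and multiplies $\sR$ on the right by the rotation of angle $\omega_\varphi t$
about the third axis.

By the Peter--Weyl theorem, elements of $\cH_\ell$ can be expanded in the
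orthonormal functions $e_\iota(\theta,\sR)$ proportional to
$e^{ik\theta}D^\ell_{j'j}(\sR)$. Here $\iota=(k,j,j')$, with $k\in\Z$ and
$|j|,|j'|\le\ell$, and $D^\ell$ is the Wigner matrix. On the $\iota$-th
coefficient, $\cA_0$ acts as multiplication by
\[
\Lambda_\iota(p,q)=(k\omega+j\omega_\varphi)^2 .
\]

Let $\cT_\ell$ consist of the values of all $\Lambda_\iota$ at the three
corners, their critical values in the interior of $Q$, and the critical values
of their restrictions to the three open edges. A real analytic function takes
only finitely many values on any compact set of critical points
\cite{Soucek}. Hence $\cT_\ell$ is countable.

\begin{lemma}\label{lem:nonradial}
Every $\lambda_0\in\R\setminus\cT_\ell$ lies in an interval that is admissible
for $\cA_0|_{\cH_\ell}$ and $V|_{\cX_\ell}$.
\end{lemma}

\begin{proof}
For smooth $\psi\in\cX_\ell$, put
$\psi_\iota(p,q)=\iint\bar e_\iota\,\psi(\sR\tilde x)\di\theta\di\sR$. Since
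$V=\cL G$,
\[
\ip{V\chi}{\one_B(\cA_0)V\psi}=\sum_\iota\int_Q\one_B(\Lambda_\iota)\,
\Lambda_\iota\,\bar\chi_\iota\psi_\iota\,W\di p\di q,
\]
where $W=4pq(q^2-p^2)\,m\,|\phi'(E)|$. As $\omega\ge\omega_*$ and
$\omega_\varphi$ is bounded, only finitely many $\Lambda_\iota$ take values in
$(\lambda_0-1,\lambda_0+1)$.

For each of these, the level set $\{\Lambda_\iota=\lambda_0\}\subset Q$ is
compact, avoids the corners, contains no critical point, and meets the edges
transversally. Cover it by finitely many small open sets in $S$ that are
rectangles in analytic coordinates $(\xi,\eta)$, with $\xi=\Lambda_\iota$. At the
three edges we choose $\eta=p$, $\eta=q-p$ and $\eta=E_0-E$, respectively. In
each chart,
\[
\one_QW\di p\di q=\tilde w(\xi,\eta)\,\kappa(\eta)\di\xi\di\eta,
\]
where $\tilde w$ is positive and $C^1$. In interior charts $\kappa=1$. At the
three edges, $\kappa$ vanishes for $\eta<0$, and for $\eta>0$ it equals $\eta$,
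$\eta$ and $|\phi'(E_0-\eta)|$, respectively. The point of this choice is that
all singular factors are independent of $\xi$.

Choose smooth cutoffs $\beta$, compactly supported in the charts, with
$\sum\beta^2=1$ near the level set. By compactness, this identity holds on
$\{\Lambda_\iota\in I\}$ for a small interval $I\ni\lambda_0$. In particular
$\cA_0|_{\cH_\ell}$ is absolutely continuous on $I$. Let $Z$ be the disjoint
union of the $\eta$-intervals of all charts, for all relevant $\iota$, with
measure $\kappa(\eta)\di\eta$. Put
\[
w\equiv1,\qquad d\equiv-\infty,\qquad
f_\psi=\beta\,\tilde w^{1/2}\,(k\omega+j\omega_\varphi)\,\psi_\iota .
\]
Then \ref{R1}--\ref{R3} hold. On the support of $\beta$ the derivative
$\partial_\xi\tilde x$ is bounded, so
$|\partial_\xi\psi_\iota|^2\le C\iint|\nabla\psi(\sR\tilde x)|^2\di\theta\di\sR$.
Consequently
\[
\norm{f_\psi}^2_{L^2(Z;H^1(I))}\le C\int_{\Omega_0}|\phi'(E)|
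\bigl(|\psi|^2+|\nabla\psi|^2\bigr)\di x\di v\le C\norm\psi^2,
\]
and everything extends to $\cX_\ell$ by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Countably many admissible intervals cover $\R\setminus\cT_\ell$. By
Proposition~\ref{prop:abstract}, the singular part of any spectral measure of
$\cA|_{\cH_\ell}$ is carried by a countable set, so it is pure point. Summing
over $\ell$ proves (1). The same proposition gives (2).

For (3), Proposition~\ref{prop:wave} reduces the claim to $\cA_0$. Take
$\ell=2k$ and $j=-2k$, so that $\Lambda_\iota=4k^2(\pi-\Theta)^2/T^2$. This
vanishes on $p=0$. On circular orbits,
$\Theta=T\sqrt{2u'}=2\pi\sqrt{u'/Y''}$, and this equals $\pi$ only where
$Y''-4u'=2su''$ vanishes. If $u$ is not affine, then $\Lambda_\iota$ is
therefore a nonconstant analytic function. Its critical set is null, so
multiplication by it is absolutely continuous. Its spectrum is $[0,ck^2]$, with
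$c>0$ independent of $k$. Now let $k\to\infty$.
\end{proof}

\section{Eigenvalues}\label{sec:ev}

From now on $\cA_0$ acts in $\cH_\rad$ and $\psi\in\cX_0$ is radial. Elements of
$\cH_\rad$ are sine series in $\theta$, and $\cA_0$ multiplies the $k$-th
coefficient by $k^2\omega^2$. Put
\[
\psi_k(a,b)=\pi^{-1/2}\int_0^{2\pi}\psi(r)\cos k\theta\di\theta,\qquad
r=\sqrt s .
\]
By \eqref{eq:measure},
\begin{equation}\label{eq:radial}
\ip{V\chi}{\one_B(\cA_0)V\psi}=\sum_{k\ge1}\iint_{E<E_0}\one_B(k^2\omega^2)\,
k^2\omega^2|\phi'(E)|\,\bar\chi_k\psi_k\,(b-a)\,m\di a\di b .
\end{equation}

Until the end of the proof of Theorem~\ref{thm:finite}, we work under
Assumption~\ref{as:decr}. We foliate the set of orbits by the rays $a=\eta b$,
$0\le\eta\le1$, which never cross the circular or the radial orbits. With
$\di\mu=(1-\eta)\di\eta$, we have $(b-a)\di a\di b=b^2\di b\di\mu$.

By Lemma~\ref{lem:period}, the function $y=\omega^2(\eta b,b)$ is $C^2$ on
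$[0,1]\times[0,R_0^2]$ and satisfies $\partial_by\le-c$. So $y$ is a coordinate
on each ray, and it ranges over an interval $[y_1(\eta),\omega_c^2]$. The energy
increases with $b$, so $E<E_0$ is equivalent to $y>y_0(\eta)$ for some
$y_0(\eta)\ge y_1(\eta)$. Also $\min y_0=\omega_*^2$. In particular $\cA_0$ is
purely absolutely continuous, with spectrum
$\bigcup_k[k^2\omega_*^2,k^2\omega_c^2]$.

For $y_1(\eta)\le y\le\omega_c^2$, define
\[
w(\eta,y)=\one_{\{y>y_0(\eta)\}}\,\frac{y\,m\,|\phi'(E)|}{|\partial_by|},\qquad
f_{\psi,k}(\eta,y)=b\,\psi_k(\eta b,b).
\]
Extend both functions to $y\in\R$ as constants on either side of this interval.
Thus $w$ is bounded, and $w>0$ exactly when $y>y_0(\eta)$. Since $b=0$ at
$y=\omega_c^2$, the function $f_{\psi,k}$ vanishes for $y\ge\omega_c^2$. Now
\eqref{eq:radial} reads
\begin{equation}\label{eq:rays}
\ip{V\chi}{\one_B(\cA_0)V\psi}=\sum_{k\ge1}k^2\iint\one_B(k^2y)\,w\,
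\bar f_{\chi,k}f_{\psi,k}\di y\di\mu .
\end{equation}

We need one estimate for $f_{\psi,k}$ and one for $w$. The idea of controlling
action derivatives of $\psi_k$ by $\nabla\psi$ is taken from \cite{HRSS}. Along
our rays it causes no loss at circular orbits.

\begin{lemma}\label{lem:f}
Let $N_k(\eta)$ be the norm of $b\mapsto b\psi_k(\eta b,b)$ in $H^1(0,R_0^2)$.
Then, for $\eta\in(0,1)$ and $K\ge1$,
\[
\sum_kN_k(\eta)^2\le C\log(2/\eta)\norm\psi^2,\qquad
\sum_{k\ge K}\int\sup_y|f_{\psi,k}|^2\di\mu\le\frac CK\norm\psi^2 .
\]
\end{lemma}

\begin{proof}
By density we may take $\psi$ smooth. We have $r=\sqrt b\,\varsigma$, where
\[
\varsigma=\bigl(\cos^2(\tau/2)+\eta\sin^2(\tau/2)\bigr)^{1/2},\qquad
|\partial_\tau\varsigma|\le\tfrac12,\qquad |\tau-\pi|\le\pi\varsigma
\]
for $0\le\tau\le2\pi$. The function
$\partial_\tau\theta=\omega/(2\sqrt{Y[a,s,b]})$ is positive and $C^1$, and
$\theta=\pi$ at $\tau=\pi$ for every $b$. Hence, at fixed $\theta$ and $\eta$,
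we have $|\partial_b\tau|\le C|\tau-\pi|\le C\varsigma$, and so
$|b\,\partial_br|\le Cr$. Bessel's inequality gives
\[
\sum_kN_k^2\le C\int_0^{2\pi}\int_0^{R_0^2}
\bigl(|\psi(r)|^2+r^2|\psi'(r)|^2\bigr)\di b\di\tau .
\]
At fixed $\tau$ we have $\di b=2r\varsigma^{-2}\di r\le2R_0\varsigma^{-1}\di r$.
By Hardy's inequality, the inner integral is at most
$C\varsigma^{-1}\norm\psi^2$. The first bound follows from
$\int_0^{2\pi}\varsigma^{-1}\di\tau\le C\log(2/\eta)$.

The orbits with $b\le R_0^2$ fill a bounded subset $\tilde\Omega$ of phase
space, on which \eqref{eq:measure} is valid. Therefore
\[
\sum_kk^2\int\norm{b\psi_k}^2_{L^2(0,R_0^2)}\di\mu
\le C\int_{\tilde\Omega}|v\cdot\nabla\psi|^2\di x\di v\le C\norm\psi^2 .
\]
Since $b\psi_k$ vanishes at $b=0$, we have
$\sup|b\psi_k|^2\le2\norm{b\psi_k}_{L^2}N_k$. The second bound follows by
Cauchy--Schwarz in $(k,\eta)$.
\end{proof}

\begin{lemma}\label{lem:w}
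There is $\alpha\in(0,\frac12)$ such that, for all $y,y'\in\R$,
\[
\int_0^1|w(\eta,y)-w(\eta,y')|\log(2/\eta)\di\eta\le C|y-y'|^\alpha .
\]
\end{lemma}

\begin{proof}
Since $w$ is bounded, we may assume $0<y'-y\le1$. The functions $E$ and
$ym/|\partial_by|$ are Lipschitz in $y$, uniformly in $\eta$. In case (a),
$\phi'$ is H\"older continuous and vanishes at $E_0$. So $w(\eta,\cdot)$ is
uniformly H\"older continuous, and the claim follows. In case (b),
\[
|w(\eta,y)-w(\eta,y')|\le C|y-y'|+C\,\one_{\{y\le y_0(\eta)\le y'\}} .
\]
By Lemma~\ref{lem:sublevel} below, the set of $\eta$ in the last term has
measure at most $C|y-y'|^\gamma$ for some $\gamma>0$. We conclude by
Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{prop:radial}
Every bounded open interval is admissible for $\cA_0|_{\cH_\rad}$ and
$V|_{\cX_0}$. For all large $\lambda$,
\[
|\ip\psi{M(\lambda)\psi}|\le C\lambda^{-1/2}\log\lambda\,\norm\psi^2 .
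\]
\end{proposition}

\begin{proof}
Given $I$, only the finitely many $k$ with $k^2\omega_*^2\le\sup I$ contribute
to \eqref{eq:rays}. Let $Z$ be the set of pairs $(k,\eta)$ with such $k$, and
substitute $\xi=k^2y$. This gives \ref{R1}, and \ref{R2} with $d=k^2y_0(\eta)$.
The change of variable from $b$ to $y$ is uniformly bi-Lipschitz. So
Lemma~\ref{lem:f} bounds the map $\psi\mapsto f_\psi$, and together with
Lemma~\ref{lem:w} it gives \ref{R3}.

For the estimate, put $F_k(y)=\int w|f_{\psi,k}|^2\di\mu$. This function is
supported in $[\omega_*^2,\omega_c^2]$. By the two lemmas and \eqref{eq:rays},
\[
\norm{F_k}_{C^\alpha(\R)}\le C\norm\psi^2,\quad
\sum_{k\ge K}\norm{F_k}_\infty\le\frac CK\norm\psi^2,\quad
\sum_kk^2\norm{F_k}_{L^1}=\norm{V\psi}^2,
\]
with $C$ independent of $k$. Moreover
\[
\ip\psi{M(\lambda)\psi}=\sum_k\int\frac{F_k(y)}{y-\lambda/k^2-i0}\di y .
\]
If $\lambda/k^2\notin[\omega_*^2/2,2\omega_c^2]$, then
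$|k^2y-\lambda|\ge\lambda/2$ on the support of $F_k$. These terms contribute at
most $2\norm{V\psi}^2/\lambda$ in total.

The other terms have $c\sqrt\lambda\le k\le C\sqrt\lambda$. Splitting the
integral at distance $\epsilon<\frac12$ from $\lambda/k^2$ bounds each of them
by
\[
C\epsilon^\alpha\norm{F_k}_{C^\alpha}+C\log(1/\epsilon)\norm{F_k}_\infty .
\]
Take $\epsilon=\lambda^{-1/\alpha}$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Propositions~\ref{prop:abstract} and \ref{prop:radial}, the singular spectrum
of $\cA_\rad$ is contained in the locally finite set of $\lambda$ for which
$M(\lambda)$ has the eigenvalue $1$. This set is bounded above by
Proposition~\ref{prop:radial}, and $\cA_\rad\ge-\norm V^2$. So the singular
spectrum consists of finitely many eigenvalues, each of finite multiplicity.
Proposition~\ref{prop:wave} identifies the absolutely continuous spectrum with
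that of $\cA_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
By Theorem~\ref{thm:sc}, the vector $g$ in (1) lies in the absolutely continuous
subspace, on which $\cA\ge0$. So $e^{\pm it\sqrt\cA}g\rightharpoonup0$ by the
Riemann--Lebesgue lemma. For large $c$ the operator $V^*(\cA+c)^{-1}$ is compact
by Lemma~\ref{lem:ops}. This gives (1) for $g\in\Dom\cA$, and then in general
because $V^*$ is bounded.

For these steady states $\cA_\rad\ge c>0$, by Antonov's bound; see
\cite{HRS,Kunze}. Solving the first equation in \eqref{eq:wave} and integrating
the second, we find
\[
G^*g(t)=\psi_\infty+V^*\bigl(e^{it\sqrt\cA}h_++e^{-it\sqrt\cA}h_-\bigr)
\]
for some $\psi_\infty\in\cX$ and $h_\pm\in\cH_\rad$. Decompose $h_\pm$ according
to Theorem~\ref{thm:finite} and apply (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
\step{The steady state.}
The potential $U$ is H\'enon's isochrone \cite{Henon}. With $A=\sqrt{1+s}$,
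\[
Y=2-2A,\qquad 4\pi\varrho=\frac{2A+1}{(1+A)^2A^3},\qquad \omega=(-2E)^{3/2}.
\]
The last formula follows by using $A$ as the variable in
$T=\int_a^b(2Es-L^2-Y)^{-1/2}\di s$. We have $\varrho>0$ and $\varrho'<0$, while
$\Phi(u)=\varepsilon c_n(E_0-u)_+^{n+3/2}$ is $C^1$ with compact support. So
$\varrho_\ext=\varrho-\Phi(u)$ is positive and decreasing for small
$\varepsilon$, and Assumptions~\ref{as:basic} and \ref{as:analytic} hold. For
$n\ge1$, the function $\varrho_\ext$ is also $C^2$. For $n>1$,
Assumption~\ref{as:decr}(a) holds and Theorem~\ref{thm:finite} applies.

\step{Test functions.}
Let $n\le1$ and $N\ge1$. The apocentres of the orbits with $E=E_0$ fill
$[r_c,R_0]$, where $r_c$ is the radius of the circular one. Choose
$r_c<r_1<\dots<r_{N+1}<R_0$. Choose smooth radial functions $\psi^{(i)}$,
$1\le i\le N$, that are positive for $r_i<r<r_{i+1}$ and zero elsewhere.

Let $\psi\ne0$ be in their span, and let $i$ be the smallest index with a
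nonzero coefficient. Consider an orbit with $E=E_0$ whose apocentre is slightly
larger than $r_i$. Along it, $\psi$ is a nonzero multiple of $\psi^{(i)}$, and
it vanishes unless $\cos\theta>0$. Hence the coefficient $\psi_1$ is nonzero at
this orbit and, by continuity, nearby.

By \eqref{eq:radial}, for $\lambda<\omega_*^2$,
\[
\ip\psi{M(\lambda)\psi}\ge c\iint_{E<E_0}
\frac{(E_0-E)^{n-1}|\psi_1|^2}{\omega^2-\lambda}\,(b-a)\di a\di b .
\]
Here $\omega^2-\omega_*^2\le C(E_0-E)$, and $(E_0-E)^{n-2}$ is not integrable at
$E_0$. By monotone convergence, the right side tends to $+\infty$ as
$\lambda\uparrow\omega_*^2$. The open sets
$\{\psi:\ip\psi{M(\lambda)\psi}>1\}$ thus increase with $\lambda$ and cover the
compact unit sphere of the span. So, for some $\lambda<\omega_*^2$, the operator
$M(\lambda)$ has at least $N$ eigenvalues above $1$.

\step{Counting.}
Put $B_\lambda=(\cA_0-\lambda)^{-1/2}V$. Then $M(\lambda)=B_\lambda^*B_\lambda$,
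and as quadratic forms
\[
\cA_\rad-\lambda=(\cA_0-\lambda)^{1/2}(1-B_\lambda B_\lambda^*)
(\cA_0-\lambda)^{1/2}.
\]
So $\cA_\rad$ has at least $N$ eigenvalues below $\lambda$; this is the
Birman--Schwinger principle. The number $N$ is arbitrary, and the spectrum below
$\omega_*^2$ is discrete and bounded below. Hence infinitely many distinct
eigenvalues accumulate at $\omega_*^2$ from below.
\end{proof}

\section{Calculation for King models}\label{sec:King}

It remains to prove the estimate used in case (b) of Lemma~\ref{lem:w}. It says
that the frequency cannot be too flat along the orbits of energy $E_0$, in
contrast with the isochrone example. The reason is the singularity of the
density at the surface of the galaxy.

\begin{lemma}\label{lem:sublevel}
Under Assumptions~\ref{as:basic} and \ref{as:decr}{\rm(b)}, there is $\gamma>0$
such that, for all $y<y'$,
\[
\bigl|\{\eta\in[0,1]:y\le y_0(\eta)\le y'\}\bigr|\le C(y'-y)^\gamma .
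\]
\end{lemma}

\begin{proof}
Let $T_0(h)$ be the period of the orbit with $E=E_0$ and $L^2=h$. We first show
that
\begin{equation}\label{eq:blowup}
T_0^{(4)}(h)\to+\infty\qquad\text{as }h\downarrow0 .
\end{equation}
The function $\Gamma(s)=2E_0s-Y(s)=2s(E_0-u(s))$ is strictly concave and
vanishes at $0$ and $R_0^2$. It is $C^4$ on $[0,R_0^2]$ by
Lemma~\ref{lem:period}, and analytic on $[0,R_0^2)$ by
Remark~\ref{rem:examples}. Let $a(h)<b(h)$ be the solutions of $\Gamma=h$, and
fix $h_1\in(0,\max\Gamma)$. For $0<h<h_1$,
\[
T_0(h)=\int_0^{h_1-h}\frac{(a'-b')(h+t)}{\sqrt t}\di t
+\int_{a(h_1)}^{b(h_1)}\frac{\di s}{\sqrt{\Gamma(s)-h}} .
\]
The second term is smooth at $h=0$, and so are the boundary terms that arise
when we differentiate the first. The function $a$ is analytic at $0$. Therefore
\begin{equation}\label{eq:T4}
T_0^{(4)}(h)=-\int_h^{h_1}\frac{b^{(5)}(t)}{\sqrt{t-h}}\di t+O(1).
\end{equation}
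Since $\Gamma\in C^4$ and $\Gamma'(R_0^2)\ne0$, the inverse function rule gives
\[
b^{(5)}(t)=\frac{Y^{(5)}(b(t))}{\Gamma'(b(t))^6}+O(1).
\]
Near $R_0^2$, the function $u=Y/2s$ is $C^4$. So \eqref{eq:Y} and
\eqref{eq:Phi52} yield
\[
Y^{(5)}=2\pi\Phi'''(u)\,(u')^3+O(1)=-c\,(E_0-u)^{-1/2}+O(1)
\]
with $c>0$. As $E_0-u(b(t))=t/(2b(t))$, we get $b^{(5)}(t)=-c\,t^{-1/2}+O(1)$
with another $c>0$. Inserting this in \eqref{eq:T4} gives
$T_0^{(4)}(h)=c\log(1/h)+O(1)$, which proves \eqref{eq:blowup}.

We now use the standard sublevel estimate \cite{CCW}. If $|F^{(j)}|\ge c>0$ on
an interval for some $j\ge1$, then the set where $|F-t|\le\delta$ has measure at
most $C_j(\delta/c)^{1/j}$, for every $t\in\R$.

Along $E=E_0$, the formula $h=2\eta b^2u[\eta b,b]$ shows that $\eta\mapsto h$
is bi-Lipschitz near $\eta=0$. By \eqref{eq:blowup}, the sublevel estimate with
$j=4$ holds for the period on some interval $0\le\eta\le\eta_0$. For
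$0<\eta\le1$, the orbit has $b<R_0^2$. By the implicit function theorem and
\eqref{eq:T}, its period is an analytic function of $\eta\in(0,1]$. This
function is not constant, by \eqref{eq:blowup}. So $[\eta_0,1]$ is covered by
finitely many intervals, on each of which some derivative of positive order is
bounded away from zero. Apply the sublevel estimate on each of them. The lemma
follows because $y_0$ is a bi-Lipschitz function of the period.
\end{proof}

\end{document}
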